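\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Weighted sphere product algebras and a threshold for Steenrod's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that weighted sphere product algebras need not be cohomology rings of spaces, answering a question of So, Stanley and Theriault. Over a subring $R$ of $\Q$, all such algebras on $m$ generators of degree at least three are realizable if and only if every prime $p\leq m/2$ is invertible in $R$. For suitably spaced degrees we also classify the realizable algebras in the first obstructed case, $m=2p$.
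\end{abstract}

\maketitle

\section{Introduction}

Steenrod's problem~\cite{St} is to decide which graded commutative algebras are cohomology rings of spaces. Over $\Q$ there is no obstruction in the simply connected case, by work of Quillen~\cite{Q}. Over $\Z$ the answer is known for particular families. Andersen and Grodal~\cite{AG} settled the polynomial case, Takeda~\cite{T} treated a class of Stanley--Reisner rings, and So and Stanley~\cite{SS} realized monomial ideal rings modulo torsion. This paper concerns the family introduced by So, Stanley and Theriault in~\cite{SST}.
\smallskip

\noindent
\textbf{Weighted sphere product algebras.}
Let $[m]=\{1,\ldots,m\}$, fix degrees $d_1,\ldots,d_m$, and put $d_\sigma=\sum_{i\in\sigma}d_i$ for $\sigma\subseteq[m]$. Let $T=\prod_i S^{d_i}$, and let $x_\sigma\in H^{d_\sigma}(T;\Q)$ be the ordered product of the generators indexed by $\sigma$. A \emph{coefficient sequence} is a family of positive integers $\cc_\sigma$ such that $\cc_\emptyset=\cc_{\{i\}}=1$ and $\cc_\sigma\cc_\tau$ divides $\cc_{\sigma\cup\tau}$ for disjoint $\sigma$ and $\tau$. The classes $a_\sigma=x_\sigma/\cc_\sigma$ span a subring $A(\cc)$ of $H^*(T;\Q)$, called a \emph{weighted sphere product algebra}. It is \emph{realizable over $R$} if $A(\cc)\otimes R\cong H^*(X;R)$ for some space $X$.

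The main theorem of~\cite{SST} uses weighted polyhedral products to realize $A(\cc)$ for $\cc$ in a family $\mathcal F$. This consists of the sequences $\cc_\sigma=\prod_{i\in\sigma}c_i^\sigma$, where $c_i^{\{i\}}=1$ and $c_i^\tau$ divides $c_i^\sigma$ for $i\in\tau\subseteq\sigma$. The loop homology of those spaces has since been studied by Stanton and Vylegzhanin~\cite{SV}. So, Stanley, Theriault and Williams~\cite{SSTW} realized the remaining algebras with $m=3$. It is asked in~\cite{SST} whether every $A(\cc)$ is realizable, and more generally whether every order in $H^*(T;\Q)$ is.
\smallskip

\noindent
\textbf{The threshold.}
Both questions have a negative answer, and the point of failure can be located exactly.

\begin{theorem}\label{threshold}
For a subring $R\subseteq\Q$ and $m\geq1$ the following are equivalent:
\begin{itemize}
\item[(a)] $A(\cc)$ is realizable over $R$ for every coefficient sequence on $[m]$ and all degrees $d_i\geq3$;
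\item[(b)] every prime $p\leq m/2$ is invertible in $R$.
\end{itemize}
If $p\leq m/2$ is not invertible in $R$, then $\cc_\sigma=p^{\lfloor|\sigma|/2\rfloor}$ gives a non-realizable algebra whenever the degrees have a common divisor $N\geq 2p-1$.
\end{theorem}

For example, take four generators of degree $3$, and let $\cc_\sigma$ be $2$ on pairs and triples and $4$ on $[4]$. This order in an exterior algebra is not the integral cohomology of any space.

The positive half of Theorem~\ref{threshold} is proved one prime at a time. In the following form it contains the simply connected case of the main theorem of~\cite{SST}.

\begin{theorem}\label{existence}
Let $d_i\geq2$ for all $i$. Suppose that each prime $p$ satisfies one of the following:
\begin{itemize}
\item[(a)] the $p$-primary part of $\cc$ lies in $\mathcal F$;
\item[(b)] $m<2p$, and $(p-1)(d_i-1)\geq m-2$ for all $i$.
\end{itemize}
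Then $A(\cc)$ is the integral cohomology of a finite simply connected complex.
\end{theorem}

The second inequality in (b) follows from the first if all $d_i\geq3$. It also holds whenever $m\leq p+1$.
\smallskip

\noindent
\textbf{The first obstructed case.}
Let $m=2p$. Let $G$ be the graph on $[m]$ whose edges are the pairs $\{i,j\}$ with $p\mid\cc_{\{i,j\}}$. Call a vertex $i$ \emph{removable} if $\cc_{[m]}/\cc_{[m]\setminus i}$ is prime to $p$. Call an acyclic orientation $\OO$ of $G$ \emph{admissible} if no source or sink is removable. The \emph{sign imbalance} $\si(\OO)$ is the sum of the signs of the orderings of $[m]$ compatible with $\OO$ (see~\cite{Sta}).

\begin{theorem}\label{classification}
Let $m=2p$, and suppose that the degrees have a common divisor $N\geq2p-1$. Then $A(\cc)$ fails to be realizable over $\Z_{(p)}$ if and only if $p^{p+1}\nmid\cc_{[m]}$ and some admissible orientation of $G$ has sign imbalance prime to $p$.
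\end{theorem}

For four generators this leaves a single forbidden pattern.

\begin{corollary}\label{four}
Let $m=4$, and suppose that the degrees have a common divisor $N\geq3$. Then $A(\cc)$ fails to be realizable over $\Z$ if and only if the indices can be ordered as $i,j,k,l$ so that
\[
\cc_{ij},\ \cc_{jk},\ \cc_{kl}\ \text{are even},\qquad 4\nmid\cc_{ijk},\qquad 4\nmid\cc_{jkl},\qquad 8\nmid\cc_{ijkl}.
\]
\end{corollary}

\noindent
\textbf{Methods.}
Section~\ref{sec:construction} builds realizations cell by cell. It uses Sullivan's action of roots of unity on $p$-complete spheres~\cite{Su} to isolate the part of the homotopy groups in which each generator occurs once. Section~\ref{sec:massey} evaluates the reduced power $P^1$ on a $2p$-fold Massey product. This gives a divisibility condition on torsion-free cohomology rings that is not specific to $A(\cc)$. The argument is modelled on Angeltveit's proof~\cite[Section 3]{An} that the mod $p$ Moore spectrum has no $A_p$ structure, and it uses the same calculation of Kochman and Steinberger. Related obstructions to lifting commutative rings to the sphere spectrum are studied in~\cite{Sz}. Section~\ref{sec:top} shows that the condition is the only obstruction when $m=2p$, and Section~\ref{sec:steenrod} proves the results above.

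Some cases remain open. The construction does not treat generators of degree $1$, and it treats generators of degree $2$ only for $m\leq p+1$. We do not classify the realizable algebras when $m>2p$, or when $m=2p$ and the degrees are arbitrary.
\medskip

\noindent
\textbf{Glossary of notation.}
\begin{itemize}
\item $T_\sigma$ and $T_{\partial\sigma}$: the product $\prod_{i\in\sigma}S^{d_i}$ and its fat wedge;
\item $h$: the Hurewicz homomorphism;
\item $P^1$: the first reduced power, meaning $Sq^2$ if $p=2$, with homology dual $P^1_*$;
\item $\alpha_1$: the element of the $(2p-3)$-stem detected by $P^1$, meaning $\eta$ if $p=2$;
\item $M$, $\chi_\sigma$, $E_\sigma(Y)$ and $r$: Section~\ref{subsec:monoid};
\item $X_{\partial\sigma}$, $u_\tau$ and $z$: Section~\ref{subsec:cells}.
\end{itemize}

\section{Construction of realizations}\label{sec:construction}

Fix a prime $p$ and assume that all $d_i\geq2$. Outside Lemma~\ref{gluing}, spaces in this section are pointed and $p$-complete, with homotopy groups finitely generated over $\Z_p$. Spheres and cofibres are completed without change of notation, and $H_*(Y)$ means $\varprojlim H_*(Y;\Z/p^s)$.

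\subsection{Reduction to one prime}

\begin{definition}
A \emph{$p$-adic model} for $\cc$ is a map $\phi\colon X\to T^\wedge_p$, with $X$ simply connected, such that $\phi_*$ is injective on homology and has image spanned by the classes $\cc_\sigma[T_\sigma]$.
\end{definition}

This notion depends only on the $p$-primary part of $\cc$. Dualizing shows that $H^*(X;\Z_p)\cong A(\cc)\otimes\Z_p$.

\begin{lemma}\label{gluing}
\begin{itemize}
\item[(a)] If $\cc$ has a $p$-adic model for each prime $p$ not invertible in $R\subseteq\Q$, then $A(\cc)$ is realized over $R$ by a finite simply connected complex.
\item[(b)] If the $p$-primary part of $\cc$ lies in $\mathcal F$, then $\cc$ has a $p$-adic model.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), delete from $\cc$ the primes that are invertible in $R$. Choose a model $X_p\to T^\wedge_p$ for each remaining prime dividing $\cc_{[m]}$. Its relative homology groups are finite $p$-groups and vanish in degrees at most $3$. So its fibre is simply connected and has finite $p$-groups as homotopy groups. Let $X$ be the homotopy pullback of
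\[
\textstyle\prod_pX_p\longrightarrow\prod_pT^\wedge_p\longleftarrow T.
\]
Then $X$ is simply connected and of finite type. The map $X\to T$ completes to the given model at each chosen prime, and to an equivalence at the others. Hence it identifies $H_*(X;\Z)$ with the span of the $\cc_\sigma[T_\sigma]$. Therefore $X$ has the homotopy type of a finite complex and $H^*(X;\Z)\cong A(\cc)$.

For (b), recall from~\cite[Section 2]{SST} that the weighted polyhedral product is a quotient of $\coprod_\sigma T_\sigma$ with one cell for each $\sigma$. The maps $T_\sigma\to T$ of degree $c_i^\sigma$ in the $i$-th coordinate respect the identifications. They induce a map to $T$ of degree $\prod_{i\in\sigma}c_i^\sigma$ on the cell $\sigma$, and its completion is a model.
\end{proof}

\subsection{Spaces with a monoid action}\label{subsec:monoid}

Let $M$ be the multiplicative monoid $\{t\in\Z_p\mid t^p=t\}^m$. Its monoid algebra $\Z_p[M]$ is a product of copies of $\Z_p$. So every $\Z_p[M]$-module is a direct sum of eigenspaces, and passing to an eigenspace is exact. Write $V_\sigma$ for the eigenspace of a module $V$ on which $t$ acts by $\chi_\sigma(t)=\prod_{i\in\sigma}t_i$. These characters are distinct, even for $p=2$, because $t_i=0$ is allowed.

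An \emph{$M$-space} is a diagram of pointed spaces indexed by $M$. Weak equivalences are those of underlying spaces, and mapping spaces are derived. Let $S^1_\sigma$ be $B\Z_p$ with $t$ acting through $\chi_\sigma(t)$, and let $S^n_\sigma=S^{n-1}\wedge S^1_\sigma$. For a simply connected $M$-space $Y$, put
\[
E_\sigma(Y)=\Map_M(S^1_\sigma,Y).
\]

\begin{lemma}\label{retract}
The forgetful map $E_\sigma(Y)\to\Omega Y$ identifies $\pi_*E_\sigma(Y)$ with $\pi_*(\Omega Y)_\sigma$. It has a left homotopy inverse $r$ that is natural in $Y$.
\end{lemma}

\begin{proof}
Consider a layer $K(\pi,j)$ of the Postnikov tower of the $M$-space $Y$. The homotopy groups of $E_\sigma(K(\pi,j))$ are $\operatorname{Ext}^{j-1-*}_{\Z_p[M]}(\chi_\sigma,\pi)$. The higher Ext groups vanish, so the first claim follows by induction up the tower.

Let $\sum_t\epsilon_t\,t\in\Z_p[M]$ be the idempotent belonging to $\chi_\sigma$. Since $\Omega Y\simeq\Map_*(B\Z_p,Y)$, loops can be raised to $p$-adic powers. Order $M$, and define a natural self-map of $\Omega Y$ by $\ell\mapsto\prod_t(t\ell)^{\epsilon_t}$. On homotopy groups it is the projection to the eigenspace. So the composite from $E_\sigma(Y)$ to the telescope of this self-map is a natural equivalence, and this defines $r$.
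\end{proof}

In particular, equivariant homotopy classes $S^n_\sigma\to Y$ correspond to elements of $\pi_n(Y)_\sigma$.

Regard $T$ as the $M$-space $\prod_iS^{d_i}_{\{i\}}$, and let $|\sigma|\geq2$. Since $\pi_*(T_\sigma)$ is the sum of the homotopy groups of its factors, $E_\sigma(T_\sigma)$ is contractible. Let $w_\sigma$ be the adjoint of the attaching map of the top cell of $T_\sigma$. The relative Hurewicz theorem for $(T_\sigma,T_{\partial\sigma})$ gives
\begin{equation}\label{fatwedge}
E_\sigma(T_{\partial\sigma})\ \text{is $(d_\sigma-3)$-connected},\qquad
\pi_{d_\sigma-2}E_\sigma(T_{\partial\sigma})=\Z_p\,w_\sigma .
\end{equation}

\subsection{Attaching the cells}\label{subsec:cells}

We may assume that every $\cc_\sigma$ is a power of $p$. We construct an $M$-space with one cell for each $\sigma$, together with an equivariant map $\phi$ to $T$. The cells indexed by subsets of $\sigma$ will form a subspace $X_\sigma$ that maps to $T_\sigma$, with degree $\cc_\sigma$ on the top cell. Start with $X_{\{i\}}=T_{\{i\}}$.

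Let $|\sigma|\geq2$, and suppose that the union $X_{\partial\sigma}$ of the $X_\tau$ with $\tau\subsetneq\sigma$ has been built. It is enough to find
\begin{equation}\label{goal}
f\in\pi_{d_\sigma-2}E_\sigma(X_{\partial\sigma})\qquad\text{with}\qquad\phi_*f=\cc_\sigma w_\sigma .
\end{equation}
Indeed, let $X_\sigma$ be the cofibre of the corresponding map $S_\sigma^{d_\sigma-1}\to X_{\partial\sigma}$. Then $\phi$ extends equivariantly to $X_\sigma\to T_\sigma$, with degree $\cc_\sigma$ on the new cell. The attaching map is zero in homology because $H_*(X_{\partial\sigma})_\sigma=0$. So the homology of $X_\sigma$ has a basis of eigenvectors $e_\tau$, for $\tau\subseteq\sigma$, with $\phi_*e_\tau=\cc_\tau[T_\tau]$. If the process reaches $\sigma=[m]$, it produces a $p$-adic model.

Write $Y=X_{\partial\sigma}$, $k=|\sigma|$, $d=d_\sigma$ and $n=d-k$. Assume that
\begin{equation}\label{range}
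(p-1)(d_i-1)\geq k-2\qquad\text{for all }i\in\sigma.
\end{equation}

The cobar construction~\cite{Ad} gives a natural multiplicative spectral sequence converging to $H_*(\Omega Y)$. Its first term is the tensor algebra on classes $u_\tau$ of degree $d_\tau-1$, for $\emptyset\neq\tau\subsetneq\sigma$. The $s$-th differential raises word length by $s$, and the first is dual to the cup product.

Call a word \emph{multilinear} if the indices of its letters partition $\sigma$. The letters $u_i=u_{\{i\}}$ represent spherical classes. Call a class in $H_*(\Omega Y)$ \emph{elementary} if it is a linear combination of products of the $u_i$. Elementary classes are annihilated by $P^1_*$.

\begin{lemma}\label{cobar}
Assume~\eqref{range}.
\begin{itemize}
\item[(a)] A multilinear word of length $\ell$ has degree $d-\ell\geq n$. Every other word in the $\chi_\sigma$-eigenspace has degree at least $d-2$, with equality only for words in the $u_i$.
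\item[(b)] Every class of filtration at least $3$ in $H_{d-2}(\Omega Y)_\sigma$ is elementary.
\item[(c)] $E_\sigma(Y)$ is $(n-1)$-connected.
\item[(d)] There is a class $z\in H_{d-2}(\Omega Y)_\sigma$ with $\phi_*z=\cc_\sigma h(w_\sigma)$. Its leading term is
\begin{equation}\label{leading}
\sum_{\tau\sqcup\tau'=\sigma}\pm\frac{\cc_\sigma}{\cc_\tau\cc_{\tau'}}\,u_\tau u_{\tau'},
\end{equation}
the sum being over nonempty $\tau$ and $\tau'$, with the signs of the cobar differential.
\end{itemize}
Parts \textup{(a)--(c)} also hold with $T_{\partial\sigma}$ in place of $Y$.
\end{lemma}

\begin{proof}
(a) Suppose that $i$ occurs in the indices of exactly $\nu_i$ letters of a word. Then $t$ acts on the word by $\prod_it_i^{\nu_i}$. This character is $\chi_\sigma$ precisely when $\nu_i\geq1$ and $\nu_i\equiv1\pmod{p-1}$ for all $i\in\sigma$. If the word is not multilinear, then some $\nu_j\geq p$. Its degree is then at least
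\[
\sum_i\nu_i(d_i-1)\geq n+(p-1)(d_j-1)\geq d-2,
\]
and it equals the first expression only if every letter is some $u_i$.

(b) By (a), the words of degree $d-2$ and length at least $3$ in the eigenspace are words in the $u_i$. They are represented by products, so (b) follows by descending induction on the filtration.

(c) By Lemma~\ref{retract} and the Hurewicz theorem, the first nonzero homotopy group of $E_\sigma(Y)$ injects into $H_*(\Omega Y)_\sigma$. By (a), this eigenspace vanishes in degrees below $n$.

(d) The element~\eqref{leading} is the boundary of $u_\sigma$ in the cobar construction on the coalgebra dual to $A(\cc)$. So it is a cycle for the first differential. Its later differentials would have degree $d-3$ and length at least $4$, and by (a) there are no such words in the eigenspace. Hence it survives to a class $z$.

By~\cite{AH}, the leading term of $h(w_\sigma)$ is the corresponding sum with all coefficients $\pm1$. We fix the overall sign of~\eqref{leading} to agree with it. Since $\phi_*u_\tau=\cc_\tau u_\tau$, the class $\phi_*z-\cc_\sigma h(w_\sigma)$ has filtration at least $3$, and so is elementary. As $\phi_*u_i=u_i$, we can subtract the same elementary class from $z$.
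\end{proof}

We need a standard consequence of the Freudenthal theorem and the Atiyah--Hirzebruch spectral sequence. It uses Serre's result that the first positive $p$-primary stable stem is $\Z/p\{\alpha_1\}$, in degree $2p-3$. If $E$ is $(n-1)$-connected, $n\geq2$ and $j\leq2n-1$, then $h\colon\pi_j(E)\to H_j(E)$ is onto for $j\leq n+2p-3$. For $j=n+2p-2\leq 2n-1$ there is an exact sequence
\begin{equation}\label{whitehead}
\pi_j(E)\xrightarrow{\ h\ }H_j(E)\xrightarrow{\ P^1_*\ }H_n(E;\F_p)=\pi_n(E)/p\xrightarrow{\ \circ\alpha_1\ }\pi_{j-1}(E).
\end{equation}

\begin{lemma}\label{attach}
Assume~\eqref{range}. A solution of~\eqref{goal} exists if $k<2p$, or if $k=2p$ and $P^1_*r_*z=0$.
\end{lemma}

\begin{proof}
We have $d-2=n+k-2$, and this is at most $2n-1$ because $n\geq k$. So in either case $r_*z=h(f)$ for some $f\in\pi_{d-2}E_\sigma(Y)$. By the naturality of $r$,
\[
h(\phi_*f)=r_*\phi_*z=\cc_\sigma h(w_\sigma)\quad\text{in }H_{d-2}(E_\sigma(T_{\partial\sigma})).
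\]
By~\eqref{fatwedge}, the Hurewicz map is injective here. Hence $\phi_*f=\cc_\sigma w_\sigma$.
\end{proof}

Induction on $|\sigma|$ now gives the following.

\begin{theorem}\label{models}
If $m<2p$ and $(p-1)(d_i-1)\geq m-2$ for all $i$, then every coefficient sequence on $[m]$ has a $p$-adic model. \qed
\end{theorem}

\section{Reduced powers of Massey products}\label{sec:massey}

In this section $R$ is either $\Z_p$ or a subring of $\Q$ in which $p$ is not invertible. Let $N\geq2p-1$ and let $d$ be a multiple of $N$. Let $X$ be any space for which $H=H^*(X;R)$ is a free $R$-module in each degree and
\begin{equation}\label{gaps}
H^j=0\quad\text{unless}\quad N\mid j\ \text{ or }\ j=d-2p+2 .
\end{equation}
Consider degree-preserving maps of finitely generated free graded $H$-modules
\[
F_0\xleftarrow{\ D_1\ }F_1\xleftarrow{\ D_2\ }\cdots\xleftarrow{\ D_{2p}\ }F_{2p},
\qquad D_kD_{k+1}\equiv0\pmod p .
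\]
Assume that $F_0$ and $F_{2p}$ have rank one, and that the generators of $F_k$ have degrees divisible by $N$ and lying between $kN$ and $d-(2p-k)N$. Regard the $D_k$ as matrices. Their product is an element of $H^d$ divisible by $p^p$. Let $J$ be the ideal generated by $p$ and the entries of $D_1$ and $D_{2p}$.

\begin{theorem}\label{formula}
The matric Massey product $\langle D_1,\ldots,D_{2p}\rangle$ in mod $p$ cohomology consists of a single class $\beta\in H^{d-2p+2}(X;\F_p)$. Moreover, for some unit $\epsilon\in\F_p$,
\[
P^1\beta\equiv\epsilon\,p^{-p}D_1D_2\cdots D_{2p}\pmod J .
\]
\end{theorem}

We first fix conventions for Massey products, following~\cite{Ma}. Shift $F_k$ by $k$, so that the $D_k$ form a single square matrix $D$ of degree one. Say that the block from $F_{k+\ell}$ to $F_k$ has \emph{length} $\ell$, and call the block of length $2p$ the \emph{corner}. A \emph{defining system} over a differential graded algebra is a matrix $W$ of degree one, with blocks of positive length, satisfying two conditions:
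\begin{itemize}
\item its blocks of length one represent the $D_k$;
\item $\delta W+W^2$ vanishes outside the corner, where $\delta$ is the differential.
\end{itemize}
The Massey product is the set of classes of these corners. Over an $A_\infty$-algebra one uses $\sum_km_k(W,\ldots,W)$ instead, and $A_\infty$-maps carry defining systems to defining systems.

A defining system gives a filtered module whose quotients are shifts of the free modules $F_1,\ldots,F_{2p-1}$, with a map into it from a shift of $F_{2p}$ and a map from it to $F_0$. The corner is their composite. Up to equivalence, all such data arise in this way. So Massey products are Toda brackets of maps of free modules, up to a universal sign. Extension of scalars shows that they are natural for all maps of associative ring spectra, whether or not these are linear over $R$. We pass between $HR$-algebras and differential graded $R$-algebras using~\cite{Sh}.

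Let $\Lambda$ be the Postnikov truncation of $H\F_p\wedge HR$ to degrees at most $2p-2$. Its homotopy is $\F_p$ in degrees $0$ and $2p-2$, and zero otherwise. We make $\Lambda$ an $HR$-algebra using the right factor. The left factor gives a map of ring spectra $\lambda\colon H\F_p\to\Lambda$.

\begin{lemma}\label{omega}
A differential graded model for $\Lambda$ contains elements $\theta_k$ of homological degree $2k-1$, for $1\leq k<p$, such that
\[
\delta\theta_1=p,\qquad \delta\theta_k=\sum_{0<j<k}\theta_j\theta_{k-j}\quad(1<k<p),
\]
and such that $\omega=\sum_{0<j<p}\theta_j\theta_{p-j}$ is a cycle generating $\pi_{2p-2}\Lambda$.
\end{lemma}

\begin{proof}
Work in a degreewise free model of $H\F_p\wedge HR$, and truncate afterwards. The element $\theta_1$ exists because $\pi_0=\F_p$. Inductively, each of the displayed sums is a cycle, and it is a boundary for $k<p$ because $\pi_{2k-2}=0$.

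Reduction mod $p$ gives a model of $H\F_p\wedge H\F_p$. There $\theta_1$ represents a generator in degree one, since its Bockstein is $1$, and $\omega$ represents the $p$-fold Massey power of this generator. For $p=2$ the power is $\xi_1^2\neq0$. For odd $p$ it is nonzero because $\langle\bar\tau_0,\ldots,\bar\tau_0\rangle=-\bar\xi_1$, with no indeterminacy, in the dual Steenrod algebra. This formula follows from Kochman~\cite[Corollary 20]{Ko} and Steinberger~\cite[Theorem III.2.3]{BMMS}, as recorded in~\cite[Section 3]{An}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Let $\mathcal C$ be a cofibrant differential graded model of the function spectrum $F(X_+,HR)$. Since $H\F_p$ and $\Lambda$ are finite $HR$-modules, $\mathcal C/p$ and $\mathcal C\otimes\Lambda$ model $F(X_+,H\F_p)$ and $F(X_+,\Lambda)$. The cohomology of $\mathcal C\otimes\Lambda$ is $H/p\oplus(H/p)\omega$.

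The two unit maps $HR\to\Lambda$ differ by a unit multiple of $P^1$, by Milnor's description of the coaction of the dual Steenrod algebra~\cite{Mi}. So if $b\in H$ has reduction $\bar b$, then
\begin{equation}\label{coaction}
\lambda(\bar b)=b\otimes1+\epsilon'\,(P^1\bar b)\,\omega
\end{equation}
for a fixed unit $\epsilon'$. We compare the Massey products in the source and target of $\lambda$.
\medskip

\noindent
\textit{Step 1: indeterminacy.}
Let $e$ be the difference in degree between a generator of $F_{k+\ell}$ and one of $F_k$. Then $N\mid e$ and $e\leq d-(2p-\ell)N$. The corresponding entry of a defining system over $\mathcal C\otimes\Lambda$ has cohomological degree $e-\ell+1$. The cohomology in this degree is
\[
H^{e-\ell+1}/p\ \oplus\ (H^{e-\ell+2p-1}/p)\,\omega .
\]
By~\eqref{gaps}, the first summand vanishes for $2\leq\ell\leq2p-1$, and the second vanishes for $1\leq\ell\leq2p-2$. In particular $\lambda(D)=D\otimes1$.

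Suppose that two defining systems agree in lengths less than $\ell$, where $\ell\leq2p-2$. In length $\ell$ they differ by a coboundary, which can be removed by a unipotent change of basis. Such a change does not alter the corner of $\delta W+W^2$. We may therefore assume that the two systems agree in lengths up to $2p-2$. In length $2p-1$ they differ by cocycles whose classes lie in $(H/p)\omega$. So the two corners differ by an element of $(J/p)\omega$.

The same argument over $\mathcal C/p$ shows that the Massey product there has at most one element.
\medskip

\noindent
\textit{Step 2: a defining system.}
Since $H$ is free, $\mathcal C$ is quasi-isomorphic to an $A_\infty$-algebra $(H,m_2,m_3,\ldots)$ in which $m_2$ is the cup product~\cite{Ka}. The operation $m_k$ has degree $2-k$. For $3\leq k\leq2p$, condition~\eqref{gaps} shows that $m_k$ vanishes on inputs whose degrees are multiples of $N$ with sum at most $d$. The only possible exception is $k=2p$ with sum $d$.

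Put $b=m_{2p}(D,\ldots,D)\in H^{d-2p+2}$. Then $D$ itself is a defining system over $H/p$, and $\beta=\bar b$.

Now write $D^2=pB$. The matrix $B$ commutes with $D$ because $H$ is torsion-free. Over the $A_\infty$-algebra $H\otimes\Lambda$, set
\[
W=D-\sum_{0<k<p}B^k\theta_k .
\]
Both $D$ and $\theta_k$ have odd degree, so $D$ anticommutes with $B^k\theta_k$. Also $B^k=0$ for $k>p$. Hence
\[
\delta W+W^2=(D^2-pB)+\sum_{1<k<p}B^k\Big(\sum_{0<j<k}\theta_j\theta_{k-j}-\delta\theta_k\Big)+B^p\omega=B^p\omega .
\]
The only higher operation that contributes is $m_{2p}$, and by length all its inputs come from $D$. So $W$ is a defining system with corner $b\otimes1+B^p\omega$.
\medskip

\noindent
\textit{Step 3: comparison.}
By naturality, $\lambda(\beta)$ lies in the Massey product over $\mathcal C\otimes\Lambda$. Steps 1 and 2, together with~\eqref{coaction}, give $\epsilon'P^1\beta\equiv B^p\pmod J$. Finally, $B^p=\pm p^{-p}D_1\cdots D_{2p}$.
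\end{proof}

Taking $1\times1$ matrices gives a condition on the ring structure alone.

\begin{corollary}\label{divisibility}
Suppose that $H^*(X;R)$ is degreewise free and concentrated in degrees divisible by some $N\geq2p-1$. Let $y_1,\ldots,y_{2p}$ be homogeneous classes of positive degree such that every $y_iy_{i+1}$ is divisible by $p$. Then $p^{-p}y_1\cdots y_{2p}$ lies in the ideal $(p,y_1,y_{2p})$. \qed
\end{corollary}

\section{The obstruction for $2p$ generators}\label{sec:top}

Throughout this section $m=2p$, the degrees are multiples of $N\geq2p-1$, and $\cc$ is $p$-primary. Put $\sigma=[m]$, $d=d_\sigma$ and $n=d-2p$.

\subsection{Matrices attached to an orientation}

An acyclic orientation $\OO$ of $G$ generates a partial order on $[m]$, and the covering relations of this order are edges of $G$. The Koszul complex of $a_1,\ldots,a_m$ has a generator of degree $d_I$ for each $I\subseteq[m]$. Its differential sends $I$ to $\sum_{i\in I}\pm a_i\,(I\setminus i)$. Keep only the rows and columns indexed by order ideals of $\OO$, and call the resulting matrices $D_1,\ldots,D_{2p}$.

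\begin{lemma}\label{koszul}
We have $D_kD_{k+1}\equiv0\pmod p$ and
\[
p^{-p}D_1\cdots D_{2p}=\pm\,o(\OO)\,a_\sigma,\qquad\text{where}\quad o(\OO)=\si(\OO)\,\cc_\sigma/p^p .
\]
The integer $o(\OO)$ is prime to $p$ if and only if $p^{p+1}\nmid\cc_\sigma$ and $p\nmid\si(\OO)$. If $\OO$ is admissible, then in degree $d$ the ideal $J$ is spanned by $pa_\sigma$.
\end{lemma}

\begin{proof}
Consider two order ideals that differ by $\{i,j\}$. If $i$ and $j$ are incomparable, the two terms in the corresponding entry of $D_kD_{k+1}$ cancel, as they do in the Koszul complex. Otherwise one of them covers the other. Then $\{i,j\}$ is an edge of $G$, and the entry $\pm a_ia_j$ is divisible by $p$.

The full product has one term $\pm a_1\cdots a_m$ for each ordering compatible with $\OO$. In the Koszul complex, orderings that differ by an adjacent transposition contribute opposite signs. This proves the formula.

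If $\si(\OO)\neq0$, then $(D_1D_2)\cdots(D_{2p-1}D_{2p})\neq0$. So $G$ has a perfect matching, and $p^p\mid\cc_\sigma$. This gives the criterion for $o(\OO)$ to be prime to $p$.

Finally, the entries of $D_1$ and $D_{2p}$ are the classes $\pm a_i$ with $i$ a source or a sink. In degree $d$, the multiples of $a_i$ are spanned by $(\cc_\sigma/\cc_{\sigma\setminus i})a_\sigma$. This is divisible by $p$ unless $i$ is removable.
\end{proof}

\subsection{The obstruction class}

Since all $d_i\geq3$, condition~\eqref{range} holds for every subset of $[m]$. So Lemma~\ref{attach} constructs $Y=X_{\partial\sigma}$. Put $E=E_\sigma(Y)$. The top cell can be attached if the class
\[
q=P^1_*r_*z\in H_n(E;\F_p)=\pi_n(E)/p
\]
is zero.

Let $Q=H_n(\Omega Y;\F_p)_\sigma$. By Lemma~\ref{cobar}(a), $Q$ is spanned by the multilinear words in $u_1,\ldots,u_m$. The only relations say that $u_i$ and $u_j$ commute, in the graded sense, when $\{i,j\}$ is not an edge of $G$. Two words are related by such commutations exactly when they induce the same orientation of $G$. So $Q$ has a basis, defined up to sign, indexed by the acyclic orientations. Let $L\subseteq Q$ be the span of the multilinear iterated commutators.

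\begin{lemma}\label{lie}
The map $H_n(E;\F_p)\to Q$ is injective with image $L$.
\end{lemma}

\begin{proof}
It has $r_*$ as a left inverse. Let $Y_0\subseteq Y$ be the wedge of the spheres $X_{\{i\}}$. The map $H_n(\Omega Y_0)_\sigma\to H_n(\Omega Y)_\sigma$ is onto. Applying $r$ shows that $\pi_nE_\sigma(Y_0)\to\pi_nE$ is onto. By Hilton's theorem~\cite{H}, its source is spanned by the multilinear iterated Samelson products, whose Hurewicz images are the iterated commutators.
\end{proof}

We now regard $q$ as an element of $L$, and write $q_\OO$ for its coefficient at $\OO$.

\begin{lemma}\label{coefficient}
If $\OO$ is admissible, then $q_\OO$ is a unit multiple of $o(\OO)$ modulo $p$.
\end{lemma}

\begin{proof}
Lift $q$ to $\tilde q\in\pi_n(E)$, and let $C=S^n\cup_{\alpha_1}e^{d-2}$. By~\eqref{whitehead}, $\tilde q$ extends to a map $g\colon C\to E$. The image of the top class differs from $r_*z$ by an element of $\ker P^1_*$, and this element is spherical. So we can choose $g$ to send the top class to $r_*z$.

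Let $Z$ be the cofibre of the adjoint $C\wedge S^1_\sigma\to Y$. This map is zero in homology since $H_*(Y)_\sigma=0$. By~\eqref{fatwedge} and Lemma~\ref{cobar}(d), the composite $C\to E_\sigma(T_{\partial\sigma})$ is the collapse onto $S^{d-2}$ followed by $\cc_\sigma w_\sigma$. Hence $\phi$ extends to a map $Z\to T$ of degree $\cc_\sigma$ on the top cell. Therefore
\[
H^*(Z;\Z_p)=(A(\cc)\otimes\Z_p)\oplus\Z_p\,b,\qquad |b|=d-2p+2,
\]
and the first summand is a subring. Both $b$ and $a_\sigma$ are pulled back from $\Sigma^2C$, so $P^1b=\pm a_\sigma$ modulo $p$.

In an Adams--Hilton model for $Z$, the differential of the generator dual to $b$ is a cycle representing $h(\tilde q)$~\cite{AH}. In the dual $A_\infty$-structure on mod $p$ cohomology, $m_{2p}(a_{i_1},\ldots,a_{i_{2p}})$ is therefore $\pm b$ times the coefficient of $u_{i_1}\cdots u_{i_{2p}}$ in this cycle. The Massey product $\beta$ of the matrices in Lemma~\ref{koszul} is a signed sum of these terms over the orderings compatible with $\OO$. The sum does not depend on the choice of cycle, so it respects the relations in $Q$. Thus $\beta=\pm q_\OO\,b$.

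Now Theorem~\ref{formula}, applied to $Z$, and Lemma~\ref{koszul} give the result.
\end{proof}

\subsection{Changing the lower cells}

The remaining coefficients of $q$ depend on choices, and can be removed.

\begin{lemma}\label{dynkin}
If $q_\OO=0$ for every admissible $\OO$, then $q=\sum_i[\gamma_i,u_i]$. Here $i$ runs over the removable vertices, and $\gamma_i$ is a multilinear Lie element in the $u_j$ with $j\neq i$.
\end{lemma}

\begin{proof}
Left-normed commutators span $L$, so the claim is clear if every vertex is removable. Otherwise, fix a vertex $j$ that is not removable. Define a linear map $\Theta$ on multilinear words as follows. A word beginning with $u_j$ goes to its left-normed commutator, and every other word goes to zero.

In the free associative algebra, the left-normed commutators beginning with $u_j$ form a basis for the multilinear Lie elements. Each of them contains exactly one word beginning with $u_j$. So $\Theta$ fixes Lie elements. By the Jacobi identity, $\Theta$ sends a relation $w[u_a,u_b]w'$ either to zero or to an iterated commutator containing $[u_a,u_b]$. Hence $\Theta$ descends to $Q$, and $\Theta(q)=q$.

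By hypothesis, $q$ is a combination of words that begin or end with $u_i$ for some removable $i$. The map $\Theta$ kills the first kind, and it sends the second kind to elements of the form $[\gamma,u_i]$.
\end{proof}

\begin{lemma}\label{modify}
Let $i$ be removable, let $\tau=\sigma\setminus i$, and let $\gamma$ be a multilinear Lie element in the $u_j$ with $j\in\tau$. Then the attaching map of the cell $\tau$ can be changed so that $q$ changes by $[\gamma,u_i]$.
\end{lemma}

\begin{proof}
Realize $\gamma$ by a sum of Samelson products $\tilde\gamma\in\pi_{d_\tau-2p+1}E_\tau(X_{\partial\tau})$. Replace the attaching map $f$ of the cell $\tau$ by $f+\tilde\gamma\circ\alpha_1$. The added term has finite order, so~\eqref{fatwedge} shows that~\eqref{goal} still holds. Let $Y'$, $z'$ and $q'$ be the resulting space and classes.

Let $Y''$ be the space in which both versions of the cell $\tau$ are attached. Its cobar spectral sequence has one extra letter $u'_\tau$, and Lemma~\ref{cobar}(a)--(c) still applies. The inclusions of $Y$ and $Y'$ induce isomorphisms on $Q$.

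Since $Y''$ is also obtained from $Y$ by attaching a cell along $\tilde\gamma\circ\alpha_1$, the class $\tilde\gamma$ extends to a map
\[
S^{d_\tau-2p+1}\cup_{\alpha_1}e^{d_\tau-1}\longrightarrow E_\tau(Y'')\longrightarrow\Omega Y''.
\]
The image $y$ of the top class has leading term $\pm(u'_\tau-u_\tau)$, and $P^1_*y=\gamma$.

As $i$ is removable, $\cc_\sigma=\cc_\tau$. So by~\eqref{leading}, the classes $z'-z$ and $\pm[y,u_i]$ have the same leading term. By Lemma~\ref{cobar}(b), they differ by an elementary class. The Cartan formula gives $P^1_*z'-P^1_*z=\pm[\gamma,u_i]$. Applying $r_*$, which fixes $L$, we obtain $q'-q=\pm[\gamma,u_i]$. Replace $\gamma$ by $-\gamma$ if necessary.
\end{proof}

\begin{theorem}\label{top}
The following are equivalent:
\begin{itemize}
\item[(a)] $\cc$ has a $p$-adic model;
\item[(b)] $A(\cc)$ is realizable over some subring of $\Q$ in which $p$ is not invertible;
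\item[(c)] $p\mid o(\OO)$ for every admissible orientation $\OO$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{gluing} shows that (a) implies (b). A space as in (b) has no cohomology in degree $d-2p+2$. So $\beta=0$ in Theorem~\ref{formula}, and Lemma~\ref{koszul} gives (c).

Assume (c). By Lemmas~\ref{coefficient} and~\ref{dynkin}, $q=\sum_i[\gamma_i,u_i]$ with each $i$ removable. Applying Lemma~\ref{modify} to each term in turn makes $q$ zero. Lemma~\ref{attach} then supplies the top cell, proving (a).
\end{proof}

\section{Spaces with weighted sphere product cohomology}\label{sec:steenrod}

We now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{existence}]
At each prime there is a $p$-adic model, by Lemma~\ref{gluing}(b) or Theorem~\ref{models}. Apply Lemma~\ref{gluing}(a) with $R=\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
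Assume (b), and let $p$ be a prime that is not invertible in $R$. Then $m<2p$, and $(p-1)(d_i-1)\geq2p-2\geq m-2$. So Theorem~\ref{models} and Lemma~\ref{gluing}(a) give (a).

Conversely, suppose that $p\leq m/2$ is not invertible in $R$. The numbers $\cc_\sigma=p^{\lfloor|\sigma|/2\rfloor}$ form a coefficient sequence. Take degrees with a common divisor $N\geq2p-1$, and suppose that $A(\cc)$ is realizable over $R$. We have $a_ia_{i+1}=pa_{\{i,i+1\}}$ and $a_1\cdots a_{2p}=p^pa_{[2p]}$. So Corollary~\ref{divisibility} gives
\[
a_{[2p]}\in(p,a_1,a_{2p}).
\]
This ideal is homogeneous for the grading by subsets of $[m]$. For $i\in[2p]$ we have $a_ia_{[2p]\setminus i}=\pm pa_{[2p]}$. So the component of the ideal indexed by $[2p]$ is spanned by $pa_{[2p]}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
Both conditions depend only on the $p$-primary part of $\cc$. The result follows from Theorem~\ref{top}, Lemma~\ref{gluing}(a) and Lemma~\ref{koszul}.
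\end{proof}

\begin{proof}[Proof of Corollary~\ref{four}]
Theorem~\ref{models} gives a model at every odd prime. By Lemma~\ref{gluing} and Theorem~\ref{top}, realizability over $\Z$ therefore fails exactly when $8\nmid\cc_{[4]}$ and some admissible orientation has odd sign imbalance. The latter condition says that the associated partial order has an odd number of linear extensions.

Of the sixteen partial orders on four elements, four have this property. They are the chain, the order $\{a<c,\ b<c,\ b<d\}$, the order $\{a<b<c,\ a<d\}$, and the dual of the last. In each case the Hasse diagram is a path whose two ends are minimal or maximal elements. So $G$ contains a path $i,j,k,l$ whose ends are not removable. Conversely, given such a path, orient every edge of $G$ according to the order $i<j<k<l$. This orientation is admissible and has sign imbalance $\pm1$.

If $G$ contains such a path, then $4\mid\cc_{[4]}$. Given that $8\nmid\cc_{[4]}$, the ends are not removable precisely when $4\nmid\cc_{jkl}$ and $4\nmid\cc_{ijk}$.
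\end{proof}

\begin{thebibliography}{BMMS}

\bibitem[Ad]{Ad} J.~F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 409--412.

\bibitem[AH]{AH} J.~F. Adams and P.~J. Hilton, \emph{On the chain algebra of a loop space}, Comment. Math. Helv. \textbf{30} (1956), 305--330.

\bibitem[AG]{AG} K.~K.~S. Andersen and J. Grodal, \emph{The Steenrod problem of realizing polynomial cohomology rings}, J. Topol. \textbf{1} (2008), 747--760.

\bibitem[An]{An} V. Angeltveit, \emph{Topological Hochschild homology and cohomology of $A_\infty$ ring spectra}, Geom. Topol. \textbf{12} (2008), 987--1032.

\bibitem[BMMS]{BMMS} R.~R. Bruner, J.~P. May, J.~E. McClure and M. Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. \textbf{1176}, Springer, 1986.

\bibitem[H]{H} P.~J. Hilton, \emph{On the homotopy groups of the union of spheres}, J. London Math. Soc. \textbf{30} (1955), 154--172.

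\bibitem[Ka]{Ka} T.~V. Kadeishvili, \emph{On the homology theory of fibre spaces}, Russian Math. Surveys \textbf{35} (1980), no.~3, 231--238.

\bibitem[Ko]{Ko} S.~O. Kochman, \emph{Symmetric Massey products and a Hirsch formula in homology}, Trans. Amer. Math. Soc. \textbf{163} (1972), 245--260.

\bibitem[Ma]{Ma} J.~P. May, \emph{Matric Massey products}, J. Algebra \textbf{12} (1969), 533--568.

\bibitem[Mi]{Mi} J. Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. \textbf{67} (1958), 150--171.

\bibitem[Q]{Q} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. \textbf{90} (1969), 205--295.

\bibitem[Sh]{Sh} B. Shipley, \emph{$H\Z$-algebra spectra are differential graded algebras}, Amer. J. Math. \textbf{129} (2007), 351--379.

\bibitem[SS]{SS} T. So and D. Stanley, \emph{Realization of graded monomial ideal rings modulo torsion}, Algebr. Geom. Topol. \textbf{23} (2023), no.~2.

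\bibitem[SST]{SST} T. So, D. Stanley and S. Theriault, \emph{Weighted polyhedral products and Steenrod's problem}, arXiv preprint, 2023.

\bibitem[SSTW]{SSTW} T. So, D. Stanley, S. Theriault and B. Williams, \emph{Realizing orders in rational sphere product algebras with three generators}, preprint; cited as described in~\cite{SST}.

\bibitem[Sta]{Sta} R.~P. Stanley, \emph{Some remarks on sign-balanced and maj-balanced posets}, Adv. in Appl. Math. \textbf{34} (2005), 880--902.

\bibitem[SV]{SV} L. Stanton and F. Vylegzhanin, \emph{A colimit decomposition for the loop homology of polyhedral products}, arXiv:2604.25344.

\bibitem[St]{St} N.~E. Steenrod, \emph{The cohomology algebra of a space}, Enseign. Math. \textbf{7} (1961), 153--178.

\bibitem[Su]{Su} D. Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. \textbf{100} (1974), 1--79.

\bibitem[Sz]{Sz} R. Szafarczyk, \emph{An obstruction to lifting schemes to spectral schemes}, arXiv:2607.11853.

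\bibitem[T]{T} M. Takeda, \emph{Steenrod problem and some graded Stanley--Reisner rings}, Algebr. Geom. Topol. \textbf{24} (2024), 1725--1738.

\end{thebibliography}

\end{document}
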